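# Source solutions of multidimensional conservation laws, and large-time behaviour under multidirectional convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of nonnegative solutions of $\partial_tu+(-\Delta)^{\alpha/2}u+\operatorname{div}f(u)=0$ in every dimension, for $1<\alpha\le2$ and for any flux that is a finite sum of superlinear powers with arbitrary vector coefficients. Convection may survive in several directions, and diffusion may disappear entirely. The main step is a sharp multidimensional version of the Liu–Pierre theorem. We characterize the conservation laws with power fluxes that have a unique source solution, and we prove that this solution attracts all nonnegative solutions of the same mass. The proof rests on the fact that entropy subsolutions are stable under Minkowski addition of their space-time level sets.

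## 1. Introduction

Consider
$$\partial_tu+(-\Delta)^{\alpha/2}u+\operatorname{div}f(u)=0,\qquad 0\le u_0\in L^1\cap L^\infty(\mathbb R^N),\quad \int u_0=M>0. \tag{1}$$
We take $1<\alpha\le2$, the range in which a superlinear flux can compete with diffusion at large times.

**Known results.** For a one-directional flux $f(u)=\mathbf a u^q$ the asymptotic profile is known.

- The case $\alpha=2$ is due to Escobedo, Vázquez and Zuazua [EZ1, EVZ].
- For $\alpha<2$, Biler, Karch and Woyczyński [BKW] studied the diffusive and critical regimes, and Ignat and Stan [IS] the convective regime for $N=1$.
- Endal, Ignat and Quirós [EIQ] covered all dimensions and general symmetric stable operators.

In the convective regime the key point is the uniqueness of the source solution of a limit equation. It is proved by taking a primitive in the direction of convection, as in the one-dimensional theorem of Liu and Pierre [LP].

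This method is unavailable when convection acts in several directions. Such fluxes have been treated only for local diffusion, and only when a single convective direction survives in the limit [EZ2, EFL]. The general case is posed as an open problem in [EIQ, §1]. For the inviscid multidimensional Burgers equation, Serre and Silvestre [SS] proved decay estimates and asked about source solutions. Serre [Se] then showed that its Cauchy problem with a Dirac datum is ill-posed.

**New results.** A *source solution* of mass $M$ is a function $0\le u\in C((0,\infty);L^1)$ that is a bounded entropy solution on $[\tau,\infty)\times\mathbb R^N$ for each $\tau>0$, and satisfies $u(t)\to M\delta_0$ narrowly as $t\to0$.

**Theorem 1.** *Let $0<\gamma_1<\dots<\gamma_N$ and $M>0$. The conservation law*
$$\partial_tu+\sum_{i=1}^N\partial_i\frac{u^{\gamma_i+1}}{\gamma_i+1}=0 \tag{2}$$
*has exactly one source solution of mass $M$ if and only if*
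$$\sum_{i=1}^N(\gamma_N-\gamma_i)<1. \tag{3}$$
*In that case put $a=N/(1+\sum_i\gamma_i)$ and $b_i=1-a\gamma_i$. The source solution has the form*
$$\mathcal U_M(t,x)=t^{-a}\,\mathcal U_M(1,t^{-b_1}x_1,\dots,t^{-b_N}x_N). \tag{4}$$
*It is compactly supported at each time, and its superlevel sets are convex in space-time. Every entropy solution with datum as in (1) satisfies*
$$\|u(t)\|_\infty\le Ct^{-a},\qquad \lim_{t\to\infty}t^{a(1-1/p)}\|u(t)-\mathcal U_M(t)\|_p=0\quad(1\le p<\infty). \tag{5}$$

The two-dimensional Burgers equation, $\gamma=(1,2)$, lies exactly on the boundary of (3).

Now let $f(u)=\sum_j\mathbf a_ju^{r_j}$ be any finite sum with $\mathbf a_j\in\mathbb R^N$ and $1<r_1<r_2<\cdots$. The Gram–Schmidt process gives orthonormal coordinates and an integer $d\le N$ such that
$$f_i'(u)=c_iu^{\gamma_i}+\text{higher powers}\quad(i\le d),\qquad c_i>0,\quad 0<\gamma_1<\dots<\gamma_d,$$
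and $f_i=0$ for $i>d$. Set $\gamma_i=\infty$ for $i>d$. Let $a,b_i$ be the unique solution of
$$b_i=\max\{1/\alpha,\ 1-a\gamma_i\},\qquad a=b_1+\dots+b_N.$$
Put $I_c=\{i:b_i=1-a\gamma_i\}$ and $I_d=\{i:b_i=1/\alpha\}$.

**Theorem 2.** *The reduced equation*
$$\partial_tu+\Big(-\sum_{i\in I_d}\partial_i^2\Big)^{\alpha/2}u+\sum_{i\in I_c}c_i\,\partial_i\frac{u^{\gamma_i+1}}{\gamma_i+1}=0 \tag{6}$$
*has a unique source solution $\mathcal U_M$ of mass $M$. It has the form (4), and the entropy solution of (1) satisfies (5).*

All cases with $|I_c|\ge2$ are new, even for the Laplacian. For example, if $1<p<q<1+p/3$, the profile of $u_t-\Delta u+(u^p)_x+(u^q)_y=0$ in the plane solves a two-dimensional inviscid conservation law.

We do not treat sign-changing data, or the large-time behaviour of (2) when (3) fails.

**Method and credits.** Section 2 reduces both theorems to uniqueness, by the rescaling method of [KV]. Its estimates combine velocity averaging [LPT] with De Giorgi's iteration, following Silvestre [Si]. Section 3 proves uniqueness when $I_d\neq\emptyset$, by propagation of supports in the spirit of Bony [Bo].

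Sections 4–7 treat the inviscid case. We construct a source solution with convex level sets, and prove a rigidity theorem for solutions whose $L^1$ distances to its dilates are constant in time. Convex envelopes have been used for elliptic equations in [ALL, CS]. Our gauge functions are level-set functions in the sense of Brenier [Br].

We use standard convex analysis and BV calculus [AFP]: traces, the chain rule and the coarea formula. The diffuse part of the derivative is written $\tilde\nabla$; it vanishes on level sets. An identity valid on a measurable set is differentiated almost everywhere on that set by means of approximate differentials.

## 2. Estimates and reduction to uniqueness

All our equations and their rescalings have the form
$$\partial_tu+\operatorname{div}g(u)+Lu=0. \tag{7}$$
Here $L$ has symbol $|\delta\xi|^\alpha$, the matrix $\delta$ is diagonal with entries in $[0,1]$, and $g$ is a combination of a fixed finite set of superlinear powers.

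We use the standard theory of entropy solutions: see [Kr] for $L=0$, [CP, CK] for $\alpha=2$, and [Al, CJ, EJ] for $\alpha<2$. Data in $L^1\cap L^\infty$ give a unique bounded entropy solution. It is continuous in time with values in $L^1$ and conserves mass. The entropy formulation is stable under bounded a.e. convergence of solutions and convergence of the coefficients. Two solutions satisfy Kato's inequality
$$\partial_t(u-\tilde u)_++\operatorname{div}\big(1_{u>\tilde u}(g(u)-g(\tilde u))\big)+L(u-\tilde u)_+\le0, \tag{8}$$
which gives comparison and $L^1$ contraction.

If $\alpha<2$ and $\tilde u=w$ is a constant, the last term in (8) may be replaced by $L^{\le r}(u-w)_++1_{u>w}L^{>r}u$, where $L$ is split according to the length of the jumps. The analogous statement holds for $(w-u)_+$.

Call a compact set of coefficients $(\delta,g)$ *nondegenerate* if, for each member, $\delta\xi=0$ and $\xi\cdot g'\equiv0$ imply $\xi=0$. Let $D_\rho$ be the space-time ball of radius $\rho$.

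**Lemma 3.** *Fix a nondegenerate set, $\Lambda>0$ and $0<v<v'$. There is $\varepsilon>0$ such that every solution $0\le u\le\Lambda$ on $(-2,2)\times\mathbb R^N$ satisfies*
$$\int_{D_2}(u-v)_+\le\varepsilon\ \Rightarrow\ u\le v'\text{ on }D_1,\qquad \int_{D_2}(v'-u)_+\le\varepsilon\ \Rightarrow\ u\ge v\text{ on }D_1.$$
*Moreover, these solutions form a precompact subset of $L^1(D_1)$.*

*Proof.* Take $r>0$, a radius $1\le\rho\le2-2r$, and a level $\ell$ with $[\ell,\ell+r]\subset[v,v']$. Put $A=|\{u>\ell\}\cap D_{\rho+2r}|$. Write $C_r$ for constants bounded by $Cr^{-C}$.

Let $\eta$ be a cutoff equal to $1$ on $D_\rho$ and supported in $D_{\rho+r}$. Let $\psi\ge0$ be a bump of integral $1$ supported in $(\ell,\ell+r)$. Define
$$\chi_w=1_{\{u>w\}\cap D_{\rho+2r}},\qquad \mathcal L_w=\partial_t+g'(w)\cdot\nabla_x+L,\qquad \mu_w=-\eta\int_w^\infty\mathcal L_s\chi_s\,ds.$$
The entropy inequality gives $\mu_w\ge-C_r\eta1_{u>w}$. For $w\ge\ell$ we also have $|\langle\mu_w,1\rangle|\le C_rA$. Hence $\mu_w$ is a measure of total variation at most $C_rA$, and
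$$\mathcal L_w(\eta\chi_w)=\partial_w\mu_w+[\mathcal L_w,\eta]\chi_w. \tag{9}$$
Let $h=\int\psi\,\eta\chi_w\,dw$. Integrating (9) gives $\sup_t\|h(t)\|_1\le C_rA$. For $0<\tau\le1$,
$$h=\int\psi\,(\tau^{-1}+\mathcal L_w)^{-1}\big(\tau^{-1}\eta\chi_w+\partial_w\mu_w+[\mathcal L_w,\eta]\chi_w\big)\,dw.$$
We estimate the Littlewood–Paley piece of each term at spatial frequency $\lambda\ge1$.

*First term.* By nondegeneracy, either $|\delta\xi|\ge c|\xi|$, or some coefficient of $\xi\cdot g'$ has size at least $c|\xi|$. Nontrivial combinations of finitely many distinct powers have zeros of bounded order. In the second case, therefore,
$$|\{w\in[v,v']:|\sigma+\xi\cdot g'(w)|\le s|\xi|\}|\le Cs^\theta$$
uniformly in $\sigma\in\mathbb R$, for some $0<\theta\le1$. In both cases, Plancherel and Cauchy–Schwarz bound the squared $L^2$ norm of the piece by $C_rA(\tau\lambda)^{-\theta}$.

*Second term.* Write the resolvent as $\int_0^\infty e^{-s/\tau}e^{-s\mathcal L_w}ds$ and integrate by parts in $w$. The $L^1$ norm is at most $C_rA(\tau+\tau^2\lambda)$.

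*Third term.* We have
$$\|[L,\eta]\varphi\|_\infty\le C_r(\|\varphi\|_\infty+\|\delta\nabla_x\varphi\|_\infty),\qquad \|\delta\nabla_xe^{-sL}\varphi\|_\infty\le Cs^{-1/\alpha}\|\varphi\|_\infty.$$
By duality the $L^1$ norm is at most $C_rA\tau^{1-1/\alpha}$.

Choose $\tau=\lambda^{-3/4}$ and sum over dyadic $\lambda\ge\lambda_0$. With $h_0$ the low-frequency part, we get $h=h_0+h_1+h_2$, where for some $\theta'>0$
$$\|h_0\|_\infty\le C_rA\lambda_0^N,\qquad \|h_1\|_2^2+\|h_2\|_1\le C_rA\lambda_0^{-\theta'}.$$
Choose $\lambda_0\simeq(C_rA)^{-1/N}$ so that $|h_0|\le1/2$. Since $h=1$ on $\{u>\ell+r\}\cap D_\rho$,
$$|\{u>\ell+r\}\cap D_\rho|\le C_rA^{1+\theta'/N}.$$
(If this choice gives $\lambda_0<1$, the inequality is trivial.) Iterating from the level $(v+v')/2$ with $r=c2^{-j}$ proves the first implication. The second follows in the same way, using $1_{u<w}$.

The same decomposition, with any fixed $\psi\in C_c^\infty(0,\infty)$, gives a uniform local $L^1$ modulus of continuity in $x$. The equation then gives one in $t$. ∎

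From now on, "the reduced equation" means (6), or (2) under condition (3). In the latter case $I_d=\emptyset$, and (3) says exactly that $b_N>0$. Let $\mathcal S_M$ be its set of source solutions of mass $M$. Define
$$u^R(t,x)=R^au(Rt,R^{b_1}x_1,\dots,R^{b_N}x_N).$$
This scaling preserves mass, the reduced equation and $\mathcal S_M$. Write $\overline u,\underline u$ for the essential upper and lower semicontinuous envelopes of $u$.

**Lemma 4.**

(a) *Let $u$ solve (1) or the reduced equation, with datum as in (1). Then $\|u(t)\|_\infty\le Ct^{-a}$. As $R\to\infty$, the family $u^R$ is precompact in $C_{\rm loc}((0,\infty);L^1)$, and its limit points lie in $\mathcal S_M$.*

(b) *The set $\mathcal S_M$ is compact in the same topology. Each $u\in\mathcal S_M$ satisfies $u\le C(M)t^{-a}$ and $\overline u=\underline u$ a.e. It tends to zero as $|x|\to\infty$, locally uniformly in $t>0$.*

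*Proof.* For $\kappa,T>0$ put $\ell_i=\max\{T^{1/\alpha},T\kappa^{\gamma_i}\}$, omitting an entry if the corresponding term is absent in direction $i$. The function
$$\kappa^{-1}u(t_0+Tt,\ell_1x_1,\dots,\ell_Nx_N)$$
solves an equation of type (7). For bounded $\kappa$, and for all $\kappa$ in the case of the reduced equation, the coefficients have compact closure.

This closure is nondegenerate. Indeed, let $\delta\xi=0$, and let $i$ be the first index with $\xi_i\ne0$. Then $\delta_i=0$, so $g_i'$ has leading term $c_iw^{\gamma_i}$. This power does not occur in later components, so $\xi\cdot g'\not\equiv0$.

Suppose $u(t_0)\le\kappa$, and take $T=\Lambda\kappa^{-1/a}$ with $\Lambda\ge1$. Then $\ell_i\ge\Lambda^{1/2}\kappa^{-b_i/a}$, so the rescaled mass is at most $M\Lambda^{-N/2}$. For large $\Lambda$, Lemma 3 gives $u(t_0+2T)\le\kappa/2$. Summing a geometric series gives $u\le Ct^{-a}$. For the reduced equation $C$ depends only on $M$, so the bound holds on $\mathcal S_M$.

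Since $0\le1-b_i\le a\gamma_i$, it follows that $|g_i(u)|\le Ct^{b_i-1}u$. This bound is invariant under $u\mapsto u^R$. Hence, for $\varphi\in C_b^2$,
$$\Big|\int\varphi\,(u^R(t)-u^R(0))\Big|\le C\sum_it^{b_i}\|\partial_i\varphi\|_\infty+Mt\|L\varphi\|_\infty.$$
This gives tightness and weak equicontinuity in time, and shows that limits have initial value $M\delta_0$.

Lemma 3 gives compactness in $L^1_{\rm loc}$, hence subsequential $L^1$ convergence at almost every time. By contraction, the spatial $L^1$ modulus of continuity does not increase in time. The convergence is therefore locally uniform in $t$. The rescaled coefficients converge to those of the reduced equation. This proves (a), and the same argument gives the compactness of $\mathcal S_M$.

Next, zoom in at a point, scaling $x_i$ by $r^{1/\alpha}$ for $i\in I_d$ and all other variables by $r$. The resulting equations form a nondegenerate set. By Lemma 3, $\overline u=\underline u$ at every Lebesgue point of $u$ for these boxes. Decay as $|x|\to\infty$ follows from Lemma 3 and integrability. ∎

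It thus suffices to prove that $\mathcal S_M$ has a single element. Formula (4) then follows from scale invariance, and (5) from Lemma 4 and interpolation.

The "only if" part of Theorem 1 is immediate. A unique source solution must have the form (4). If (3) fails, then $b_N\le0$, and the $x_N$-marginal of (4) does not concentrate as $t\to0$.

We will use the following **blow-up principle**. If $u,\tilde u\in\mathcal S_M$, then $\|u(t)-\tilde u(t)\|_1$ is nonincreasing. Hence any limit of the pair $(u^R,\tilde u^R)$ as $R\to0$ has constant $L^1$ distance, equal to $\sup_t\|u(t)-\tilde u(t)\|_1$.

## 3. Uniqueness when some diffusion survives

Let $I_d=\{h+1,\dots,N\}\neq\emptyset$, and write $x=(y,x')$ with $y\in\mathbb R^h$. If uniqueness fails, the blow-up principle gives $u,\tilde u\in\mathcal S_M$ such that $w^\pm=(u-\tilde u)_\pm$ have constant positive mass. Then (8) is an equality:
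$$\partial_tw^\pm+\operatorname{div}(\beta w^\pm)+Lw^\pm=0,\qquad \beta=\int_0^1g'(su+(1-s)\tilde u)\,ds.$$
By Lemma 4(b) there are disjoint open sets $O^\pm$ such that $w^\pm>0$ a.e. in $O^\pm$ and $w^\pm=0$ a.e. outside. Thus $\operatorname{supp}w^\pm=\overline{O^\pm}$.

**Step 1.** *If $(t_0,y_0,x_0')\in\operatorname{supp}w^\pm$, then $(t_1,y_0,x_1')\in\operatorname{supp}w^\pm$ for every $t_1>t_0$ and every $x_1'$.*

Let $\varepsilon>0$. The field $\beta$ is bounded and tends to zero as $|x'|\to\infty$. Choose a smooth path $X(t)$ from $x_0'$ to $x_1'$ that spends most of $[t_0,t_1]$ far from the origin. We can arrange that $|\beta|\le s(t)$ on $\{|x'-X(t)|\le\varepsilon\}$, with $\int_{t_0}^{t_1}s<\varepsilon$.

Let $\eta=(\varepsilon^2-|x'|^2)_+^4$. For any $C$ we have $\lambda\eta-C|\nabla\eta|-L\eta\ge0$ when $\lambda$ is large. For $\alpha=2$ this is a direct computation. For $\alpha<2$ it holds because $-L\eta$ is continuous, and positive where $\eta=0$. Therefore
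$$\varphi=e^{\lambda t}\,\eta(x'-X(t))\Big(\varepsilon+\int_{t_0}^ts-|y-y_0|\Big)_+$$
satisfies $\partial_t\varphi+\beta\cdot\nabla\varphi-L\varphi\ge0$ for large $\lambda$, on an interval starting slightly before $t_0$.

So $\int w^\pm\varphi\,dx$ is nondecreasing. It is positive at some time near $t_0$, hence at $t_1$. Letting $\varepsilon\to0$ proves the claim.

**Step 2.** Let $\Omega_j^\pm$ be the projection of $O^\pm$ onto the variables $(x_j,\dots,x_h)$. These sets are open, and Step 1 gives $\Omega_1^+\cap\Omega_1^-=\emptyset$. We claim that for $j\le h$,
$$\overline{\Omega_j^\pm}+\mathbb R_+e_j\subset\overline{\Omega_j^\pm}. \tag{10}$$

The marginal $\int w^\pm dx'$ solves a continuity equation in $y$ whose velocity is an average of $\beta$. By the superposition principle [AGS, Theorem 8.2.1], on $[T,T']$ it is the distribution of a measure on integral curves $y(t)$. These curves stay in $\overline{\Omega_1^\pm}$. Since $u,\tilde u\le Ct^{-a}$,
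$$\dot y_j\ge0,\qquad 0\le\dot y_i\le CT^{-a(\gamma_i-\gamma_j)}\dot y_j\quad(i>j).$$
By Step 1, a positive mass of curves passes through any given neighbourhood of a point of $\Omega_1^\pm$, at some time near $T+1$. On the other hand, compactness of $\mathcal S_M$ gives $\int_{|x_j|\le A}u(T')\,dx\to0$ as $T'\to\infty$, for each $A$, and likewise for $\tilde u$. So some of these curves travel arbitrarily far in the $j$th variable. Letting $T\to\infty$ proves (10).

Suppose that $\Omega_j^\pm$ are disjoint but $\Omega_{j+1}^\pm$ intersect. By (10), the closures of $\Omega_j^\pm$ then share an open set. This is impossible for disjoint open sets. By induction, $\Omega_{h+1}^\pm$ are disjoint nonempty subsets of a single point, a contradiction.

This proves Theorem 2 when $I_d\ne\emptyset$.

## 4. A source solution with convex level sets

If $I_d=\emptyset$, rescaling the coordinates turns (6) into (2), and (3) holds. The case $N=1$ is [LP]. For the rest of the paper we consider (2) under (3), with $N\ge2$.

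Put $z=(t,x)$, $\gamma_0=0$, and
$$F(v)=\Big(\frac{v^{\gamma_i+1}}{\gamma_i+1}\Big)_{i=0}^N,\qquad P_n(v)=n\cdot F(v),\qquad B=\operatorname{diag}(1,b_1,\dots,b_N).$$
From now on $\nabla$ and $\operatorname{div}$ refer to $z$. The equation reads $\operatorname{div}F(u)=0$. It is invariant under $u^R(z)=R^au(R^Bz)$ and under dilations of $z$. For $n\neq0$, the function $P_n$ is analytic and nonconstant on $(0,\infty)$.

A $BV_{\rm loc}$ entropy solution satisfies $F'(u)\cdot\tilde\nabla u=0$. At almost every jump point, with $\nu$ pointing towards the lower trace,
$$P_\nu\le P_\nu(u^-)=P_\nu(u^+)\quad\text{on }[u^-,u^+]. \tag{11}$$

For $0<k<v$, say that **$n$ descends on $[k,v]$** if $P_n'(k)<0$ and $P_n<P_n(k)$ on $(k,v]$. This is an open condition on $(n,k,v)$. Taking the last crossing of an intermediate regular value of $P_n$ shows:
$$0\le k<w,\ \ P_n(w)<P_n(k)\ \Longrightarrow\ n\text{ descends on some }[k',w']\text{ with }k<k'<w<w'. \tag{12}$$

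Let $Q_v$ be the convex set $\{0\le t\le v^{-1/a},\ 0\le x_i\le t^{b_i}\}$. A *family* $E$ is a decreasing collection of sets $E_v$, $v>0$, such that $0\in E_v\subset\Lambda Q_v$ for some $\Lambda$, and whose hypograph $\{(z,v):z\in E_v\}$ is closed in $\{v>0\}$. Put
$$u_E(z)=\sup\{v:z\in E_v\},\qquad E_v^R=R^{-B}E_{R^{-a}v},$$
with $\sup\emptyset=0$.

Call $E$ **admissible** if the following holds. Whenever $\varphi\in C^1$, the restriction $\varphi|_{E_k}$ has a local maximum at $z$, and $\nabla\varphi(z)$ descends on $[k,v]$, we have $z\in E_v$.

**Lemma 5.**

(a) *If $u$ is a source solution, then $E_v=\{\overline u\ge v\}\cup\{0\}$ is admissible.*

(b) *Admissibility is preserved by dilations, by $E\mapsto E^R$, and by Minkowski sums $E_v+E_v'$. For families with a common $\Lambda$, it is also preserved by closures of unions and by upper Kuratowski limits of hypographs.*

(c) *Let $E$ be admissible. Suppose that for each $v_0$, all the sets $E_v$ with $v\le v_0$ are star-shaped with respect to a common ball. Then $u_E\in BV_{\rm loc}(\{t>0\})$ is an entropy subsolution:*
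$$\operatorname{div}F(u_E\vee k)\le0\quad(k\ge0).$$
*If its mass is constant in time, it is an entropy solution.*

*Proof.* (a) The mass of $u$ moves in direction $i$ with speed between $0$ and $Ct^{b_i-1}$. With $u\le Ct^{-a}$, this gives $E_v\subset\Lambda Q_v$.

Suppose admissibility fails at $z$. Then $z\ne0$ and $\overline u(z)<v$. We may assume that the maximum is strict and $\varphi(z)=0$. On a small ball $O$ around $z$ we have $u<v$, and $\nabla\varphi$ descends on $[k',v]$ for all $k'$ near $k$. Choose such a $k'<k$, and $\delta>0$, with $\varphi<-\delta$ on $E_{k'}\cap\partial O$. Testing the entropy inequality with $(\varphi+\delta)_+$ gives
$$\int_{O\cap\{u>k',\ \varphi>-\delta\}}(F(u)-F(k'))\cdot\nabla\varphi\,dz\ge0.$$
The integrand is negative. The domain has positive measure because $\overline u(z)>k'$. This is a contradiction.

(b) The two scalings are immediate. If $\varphi$ has a local maximum on $E_k+E_k'$ at $z+z'$, its translates have local maxima on $E_k$ at $z$ and on $E_k'$ at $z'$, with the same gradient. This proves the assertion about sums.

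For unions and limits, make the maximum strict and take $z_j\in E^j_{k_j}$ with $(z_j,k_j)\to(z,k)$. The maximizers of $\varphi$ on $E^j_{k_j}$ in a small closed ball converge to $z$. For large $j$ they belong to $E_v^j$, since descending is an open condition. Hence $z\in E_v$.

(c) Each $E_v$ is the closure of a Lipschitz domain, with locally uniform perimeter bounds. So $u_E\in BV_{\rm loc}$, and $u_E(z)$ equals the approximate upper limit of $u_E$ at every $z$. At a point where $\partial E_v$ is differentiable, with outer normal $\nu$, the set $E_v$ can be touched from outside by a $C^1$ surface.

By the coarea formula, $|\tilde\nabla u_E|$-almost every $z$ is such a point for $v=u_E(z)$, and there $\tilde\nabla u_E$ has direction $-\nu$. Admissibility gives $P_\nu'(v)\ge0$. Hence $F'(u_E)\cdot\tilde\nabla u_E\le0$.

Almost every jump point is such a point for all rational levels in $(u^-,u^+)$, with a common normal. Admissibility and (12) give $P_\nu(u^+)\ge P_\nu$ on $[u^-,u^+]$.

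The chain rule now gives the subsolution inequalities. If the mass is constant, the inequality for $k=0$ is an equality, so $u_E$ is an entropy solution. ∎

A source solution exists by Lemma 4. Let $E$ be its family. Take the closure of $\bigcup_{R>0}E^R$, and let $K_v$ be the convex hull of its $v$th set. By Carathéodory's theorem and Lemma 5(b), $K$ is admissible. Each $K_v$ is a convex body, and $K_v=v^{-B/a}K_1$.

Thus $U=u_K$ is self-similar, so its mass is constant in time. By Lemma 5(c), **$U$ is a source solution with convex superlevel sets**. Its dilates $U_\lambda(z)=U(z/\lambda)$ increase with $\lambda$ and take every positive mass. It remains to show that there are no other source solutions.

Every source solution satisfies
$$u\le U_\Lambda\quad\text{for some }\Lambda. \tag{13}$$
Indeed, $U(1,\cdot)$ is bounded below on some box, and $U_\Lambda(1,x)=\Lambda^aU(1,(\Lambda^{b_i-1}x_i)_i)$. So there are $\Lambda$ and $h\in\mathbb R^N$ with $u^R(1,\cdot)\le U_\Lambda(1,\cdot+h)$ for all $R$. By comparison and scaling, $u(t,x)\le U_\Lambda(t,x+(R^{b_i}h_i)_i)$ for $t\ge R$. Let $R\to0$.

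## 5. Geometry of the convex solution

For $w<v$, the vector $n=w^{\gamma_i}e_0-e_i$ descends on every interval $[v,v']$. A maximizer of $n\cdot z$ on $K_v$ therefore lies in $\bigcap_{v'}K_{v'}=\{0\}$. Hence
$$x_i\ge v^{\gamma_i}t\quad\text{on }K_v.$$
In particular, all coordinates of a nonzero point of $K_v$ are positive.

Let $C_v$ be the closed cone generated by $K_v$, and let $V=\sup_\lambda U_\lambda$. Then $V$ is a locally bounded entropy solution in $\{t>0\}$. Its superlevel sets are the cones $C_v$, up to boundaries. So $V\in BV_{\rm loc}$, and $V$ is continuous a.e.

Put $\mathcal G=\{(z,v):z\in\operatorname{int}C_v\}$ and $C_0=\bigcup_{v>0}\operatorname{int}C_v$. The fibre of $\mathcal G$ above almost every $z\in C_0$ is $(0,V(z))$. Define the gauge
$$Y(z,v)=\inf\{\lambda>0:z\in\lambda K_v\}=Y(v^{B/a}z,1).$$
It is convex and $1$-homogeneous in $z$, and nondecreasing in $v$. It is locally Lipschitz on $\mathcal G$, with gradient in $BV_{\rm loc}$. At points of differentiability,
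$$av\,Y_v=\nabla Y\cdot Bz. \tag{14}$$
Subgradients of $Y(\cdot,v)$ are outer normals to dilates of $K_v$. Below, "normal" always means outer normal.

**Lemma 6.** *Let $n\ne0$ be normal to $K_v$ at $z$.*

(a) *Suppose $P_n(v)<\max_{[0,v]}P_n$, as is the case when $P_n'(v)<0$. Then $z\in K_w$, and $n$ is normal to $K_w$ at $z$, for all $w$ near $v$. Moreover, $p\cdot Bz=0$ for every normal $p$ to $K_v$ at $z$.*

(b) *Suppose $P_n(v)\le P_n(k)$ for some $0\le k<v$. Then $n$ is normal to $K_w$ at $z$ for all $w<v$ near $v$.*

*Proof.* (a) By (12), $n$ descends on some $[k',w']$ with $k'<v<w'$. The face of $K_{k'}$ with normal $n$ therefore lies in $K_{w'}$. So $\max_{z'\in K_w}n\cdot z'$ is constant for $w\in[k',w']$, and $z$ belongs to this face. Finally, $(w/v)^{B/a}z\in K_v$ for $w$ near $v$. Differentiating its scalar product with $p$ at $w=v$ gives $p\cdot Bz=0$.

(b) The function $P_n$ is strictly monotone just to the left of $v$. Whether it increases or decreases there, $P_n(w)<\max_{[0,w]}P_n$ for $w<v$ near $v$. By (a), $\max_{z'\in K_w}n\cdot z'$ is constant for these $w$. It is continuous at $w=v$. ∎

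A normal to $C_v$ is a normal to $K_v$ at $0$. Part (b) with $k=0$ therefore gives:
$$p\ne0\text{ normal to }C_v\text{ at }z,\quad P_p(v)\le0\ \Longrightarrow\ z\in\partial C_w\text{ for some }w<v. \tag{15}$$

Define
$$\zeta(v)=\int_v^\infty F(w)\,w^{-2-1/a}\,dw=v^{-B/a}\zeta(1).$$
The integral converges because all $b_i$ are positive.

**Lemma 7.** *$\zeta(v)\in\operatorname{int}C_v$.*

*Proof.* In $\{t>0\}$ consider the measure
$$\pi_v=-\operatorname{div}(1_{K_v}F(U))=P_\nu(U)\,\mathcal H^N|_{\partial K_v}.$$
By Lemma 6(a) at the level $U(z)$, its density equals $\max_{[0,U(z)]}P_\nu\ge0$. Test with $z1_{t>\varepsilon}$ and let $\varepsilon\to0$. Since $|K_w|=|K_1|w^{-1-1/a}$, we obtain
$$\int z\,d\pi_v=\int_{K_v}F(U)\,dz=(1+1/a)\,|K_1|\,\zeta(v).$$
Thus $\zeta(v)\in C_v$.

Suppose $\zeta(1)\in\partial C_1$, with normal $p\ne0$. Then, for every $w$, the measure $\pi_w$ is supported in the hyperplane $\{p\cdot w^{B/a}z=0\}$.

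Choose $n$ with $P_n(1)>0>P_n'(1)$. Since $N\ge2$, we may add to $n$ a large vector orthogonal to $F(1)$ and $F'(1)$, so that the maximum of $n\cdot z$ on $K_1$ is positive. Let $z_*\ne0$ be a maximizer. By Lemma 6(a), $n$ is normal to $K_w$ at $z_*$ for all $w\ge1$ near $1$.

Every normal at $z_*$ is a nonnegative combination of limits of normals at nearby points, which may be chosen outside any null subset of $\partial K_w$. Hence $P_\nu(1)>0$ on a subset of positive measure of each neighbourhood of $z_*$ in $\partial K_w$. So $z_*\in\operatorname{supp}\pi_w$, and $p\cdot w^{B/a}z_*=0$ for an interval of values of $w$. The diagonal entries of $B$ are distinct, and the coordinates of $z_*$ are positive. Hence $p=0$, a contradiction. ∎

Let $Y_0=\lim_{v\downarrow0}Y(\cdot,v)$, a positive convex function on $C_0$. Let
$$\mathcal R=\{z\in C_0: Y(z,\cdot)\text{ is constant on the fibre of }\mathcal G\text{ above }z\}.$$
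On $\mathcal R$, the solution $U_\lambda$ jumps from $V$ to $0$ across $\{Y_0=\lambda\}$. By (11) and the coarea formula, $n=\nabla Y_0$ satisfies
$$P_n\le0=P_n(V)\quad\text{on }[0,V],\qquad\text{a.e. in }\mathcal R. \tag{16}$$
The next lemma says that no mass can stay in $\mathcal R$ forever.

**Lemma 8.** *Let $\vartheta$ be locally Lipschitz on $C_0$, with $F(V)\cdot\nabla\vartheta=0$ a.e. Let $I\subset\mathbb R$ be a Borel set. If $\rho=1_I(\vartheta)$ vanishes a.e. outside $\mathcal R$, then $\rho=0$ a.e. In particular, $C_0\setminus\mathcal R$ has positive measure.*

*Proof.* Write $\mathbf F=F(V)$ and $n=\nabla Y_0$. For every locally bounded $h\in BV_{\rm loc}(C_0)$,
$$\operatorname{div}(\rho h\mathbf F)=\rho\operatorname{div}(h\mathbf F). \tag{17}$$
This is clear with a Lipschitz function in place of $1_I$, and it extends to Borel functions by a monotone class argument.

Let $\phi=\arctan(n\cdot\zeta(V))$. We claim that
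$$\rho\operatorname{div}(\phi\mathbf F)\le-\rho\,\Gamma\,dz,\qquad \Gamma=\frac{P_n'(V)\;\zeta(V)\cdot\nabla V}{1+(n\cdot\zeta(V))^2}, \tag{18}$$
where $\nabla V$ is the approximate gradient.

The $BV_{\rm loc}$ function $\mathsf d=|P_n(V)|+\max_{[0,V]}P_n$ satisfies $\rho\,\mathsf d=0$ a.e., by (16). By (17),
$$\rho\operatorname{div}(\mathsf d\mathbf F)=\rho\operatorname{div}(\mathsf d\phi\mathbf F)=0.$$
The product rule then shows that $\rho\operatorname{div}(\phi\mathbf F)$ is concentrated where both traces of $\mathsf d$ vanish. We may therefore use the relations (16) when computing its diffuse and jump parts.

*Diffuse part.* Differentiating $P_n(V)=0$ gives $(\tilde\nabla n)\mathbf F=-P_n'(V)\tilde\nabla V$. The matrix $\tilde\nabla n$ is symmetric, and $n\cdot\zeta'(V)=0$. Hence
$$\mathbf F\cdot\tilde\nabla\big(n\cdot\zeta(V)\big)=-P_n'(V)\;\zeta(V)\cdot\tilde\nabla V.$$
This is nonpositive, because $P_n'(V)\ge0$ and $\zeta(v)\in C_v$.

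*Jump part.* Only points with $\mathbf F\cdot\nu\ne0$ contribute. Orient $\nu$ so that $\mathbf F\cdot\nu>0$, and let it point from side 1 to side 2. Convexity gives $n_2-n_1=\beta\nu$ with $\beta\ge0$.

If $V_1=V_2$, then (16) gives $\beta=0$. Otherwise one of $\pm\nu$ is normal to $C_w$ for $w$ between the traces. By (15) at the lower trace, this normal is $\nu$. So $V_1>V_2$, and
$$n_2\cdot\zeta(V_2)-n_1\cdot\zeta(V_1)=\beta\,\nu\cdot\zeta(V_2)+\int_{V_2}^{V_1}P_{n_1}(w)\,w^{-2-1/a}\,dw\le0.$$
This proves (18).

*Strict positivity of $\Gamma$ a.e. on $\mathcal R$.* We have $Bz\cdot\nabla V=-aV$, so $-\nabla V$ is a nonzero normal to $C_V$. Lemma 7 gives $\zeta(V)\cdot\nabla V>0$. By (15) and the a.e. continuity of $V$, also $\mathbf F\cdot\nabla V<0$.

Suppose $P_n$ has a zero of order $j\ge2$ at $V$ on a set of positive measure. Differentiating on that set gives
$$(\nabla n)\mathbf F=0,\qquad (\nabla n)F^{(j-1)}(V)+P_n^{(j)}(V)\nabla V=0.$$
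By symmetry of $\nabla n$, we get $\mathbf F\cdot\nabla V=0$, a contradiction. So $P_n'(V)>0$, and $\Gamma>0$.

*Conclusion.* Let $\psi=(\lambda-Y_0)_+$. By (16)–(18),
$$\operatorname{div}(\rho\psi\mathbf F)=0,\qquad \operatorname{div}(\rho\psi\phi\mathbf F)\le-\rho\psi\Gamma.$$
Also $\rho\psi V\le\lambda1_{\mathcal R}U_\lambda$. There is no flux through $\partial C_0\cap\{t>0\}$, since by (11) the strong inner trace of $\mathbf F$ is tangent to it. Hence $m_0=\int\rho\psi V\,dx$ is constant in time, and
$$\int_{t>1}\rho\psi\Gamma\,dz\le\pi m_0.$$
The density $1_{\mathcal R}U_\lambda$ is self-similar with finite mass. The function $t\Gamma/V$ is positive a.e. on $\mathcal R$ and invariant under $z\mapsto R^Bz$. If $m_0>0$, it follows that $\int\rho\psi\Gamma\,dx\ge c/t$ with $c>0$, which is not integrable at infinity. Thus $m_0=0$ for every $\lambda$, and $\rho=0$.

For the last assertion, take $\vartheta$ constant and $I=\mathbb R$. ∎

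## 6. Rigidity

Put $\theta(R)=\min\{R,1/R\}$ and $U_0=0$.

**Proposition 9.** *Let $G$ be admissible. Suppose there are $\varepsilon,\Lambda>0$ such that, for all $s\in[0,1]$ and $R,v>0$,*
$$G_v\subset\Lambda K_v,\qquad (1-s)G_v+s\varepsilon K_v\subset G_v,\qquad \theta(R)\,G_v^R\subset G_v. \tag{19}$$
*If $\int(u_G-U_\lambda)_+\,dx$ is independent of $t$ for every $\lambda\ge0$, then $G$ is a dilate of $K$.*

*Proof.* Let $Z(z,v)$ be the gauge of $G_v$. By (19), $Y/\Lambda\le Z\le Y/\varepsilon$, and
$$Z(z+h,v)\le Z(z,v)+Y(h,v)/\varepsilon. \tag{20}$$
Writing $z+h=(1-C|h|)z+(C|h|z+h)$ shows that $Z(\cdot,v)$ is locally Lipschitz in $\operatorname{int}C_v$, uniformly as $v$ decreases. The last inclusion in (19) makes $Z$ locally Lipschitz on $\mathcal G$. We must show that $Z/Y$ is constant. Write $D=F'(v)\cdot\nabla$.

**Step 1: the two gauges have the same shock intervals.**

By Lemma 5(c), $u_G$ and its dilates $u_{\mu G}$ are entropy solutions. Integrate $\operatorname{div}F(U_\lambda\wedge v)\ge0$ in $\lambda$, and do the same for $u_{\mu G}$. This gives
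$$m:=-\int_0^vDY\,dw\ge0,\qquad \hat m:=-\int_0^vDZ\,dw\ge0.$$
By hypothesis, Kato's inequality between $u_{\mu G}$ and $U_\lambda$ is an equality. Hence $\operatorname{div}F(U_\lambda\wedge u_{\mu G})=0$.

Take a ball $O\Subset\operatorname{int}C_r$ and a number $c<\inf_O(Y+Z)(\cdot,r)$. Integrating the last identity over $\lambda+\mu<c$ gives
$$\operatorname{div}\int_0^rF'(v)\,(c-Y-Z)_+^2\,dv=0\quad\text{in }O.$$
Expand the divergence and integrate by parts in $v$:
$$\int_{\{Y+Z<c\}}(m+\hat m)(Y_v+Z_v)\,dv=0.$$
Countably many choices of $(O,r,c)$ show that $(m+\hat m)(Y_v+Z_v)=0$ a.e. in $\mathcal G$.

The set $\{Y_v=DY=0\}$ is null. Indeed, a.e. on it $\partial_v\nabla Y=\nabla Y_v=0$. Repeated differentiation of $DY=0$ in $v$ then gives $\nabla Y\cdot F^{(j)}(v)=0$ for all $j\ge1$. So $\nabla Y=0$, which contradicts $z\cdot\nabla Y=Y>0$.

Since $DY=0$ a.e. on $\{m=0\}$, and likewise for $Z$, almost every point satisfies one of two alternatives:
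$$Y_v>0\ \text{ and }\ m=\hat m=DY=DZ=0;\qquad\text{or}\qquad Y_v=Z_v=0. \tag{21}$$

A *shock interval* at $z$ is a maximal nontrivial interval on which $Y(z,\cdot)$ is constant. For almost every $z$, the quantities $Z$, $n=\nabla Y$ and $\hat n=\nabla Z$ are constant on each shock interval. At its lower end $k\ge0$ we have $m=\hat m=0$, by (21) and continuity in $v$. Therefore
$$P_n\le P_n(k),\qquad P_{\hat n}\le P_{\hat n}(k)\qquad\text{on the interval}. \tag{22}$$
Both are equalities at the upper end, if that end belongs to the fibre of $\mathcal G$.

**Step 2: lower ends are sonic.**

We show that, for almost every $z$ and every lower end $k>0$,
$$P_n'(k)=P_{\hat n}'(k)=0. \tag{23}$$
By (22), both numbers are nonpositive. If $P_n'(k)<0$, Lemma 6(a) extends the shock interval below $k$. So $P_n'(k)=0$.

Fix a rational $r$ and an integer $j\ge1$. Consider the set $\Sigma$ of points $z$ with a shock interval containing $r$ in its interior, whose lower end $k(z)>0$ is a zero of $P_n'$ of order $j$. By the implicit function theorem, $k$ agrees with one of countably many smooth functions of $n=\nabla Y(\cdot,r)$. So $k$ is approximately differentiable a.e. on $\Sigma$, and
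$$(\nabla n)F'(k)+P_n''(k)\nabla k=0.$$
If $j=1$, then $P_n''(k)<0$, and convexity gives $F'(k)\cdot\nabla k\ge0$. If $j\ge2$, then $(\nabla n)F'(k)=0$, and differentiating $P_n^{(j)}(k)=0$ gives $F'(k)\cdot\nabla k=0$.

Take a typical density point $z_0$ of $\Sigma$ that is also a Lebesgue point of $\nabla Z(\cdot,r)$. Put $k_0=k(z_0)$, $\ell=\nabla k(z_0)$ and $\mathbf e=F'(k_0)$. Thus $\ell\cdot\mathbf e\ge0$. Fix $\kappa>0$ and $A>2|\ell||\mathbf e|$. For $|y|<2|\mathbf e|$ define
$$\Psi_\tau(y)=\tau^{-2}\int_{k_0-\kappa\tau}^{k_0+A\tau}\big(Z(z_0+\tau y,r)-Z(z_0+\tau y,w)\big)\,dw\ \ge0.$$
These functions are uniformly Lipschitz. When $z_0+\tau y\in\Sigma$, the integrand is at most $C(k-w)_+$. Moreover $\int_w^kDZ=\hat m(w)\ge0$ for $w<k$. Any limit $\Psi$ as $\tau\to0$ therefore satisfies
$$0\le\Psi\le C(\kappa+\ell\cdot y)_+^2,\qquad \mathbf e\cdot\nabla\Psi\le(\kappa+\ell\cdot y)_+\;\mathbf e\cdot\hat n(z_0).$$
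If $\mathbf e\cdot\hat n(z_0)<0$, then $0\le\Psi(\mathbf e)\le C\kappa^2+\kappa\,\mathbf e\cdot\hat n(z_0)$, which is false for small $\kappa$. This proves (23).

**Step 3: the beginning of a characteristic.**

Call $(z,v)\in\mathcal G$ *free* if $Y$ is differentiable there and $Y_v>0$. Fix such a point, normalize $Y(z,v)=1$, and put $p=\nabla Y(z,v)$. By (14) and continuity of the subdifferential, $Y_v\ge c>0$ a.e. nearby. So $DY=DZ=0$ in a neighbourhood of $(z,v)$.

By convexity, the line $z+\mathbb RF'(v)$ meets $K_v$ in a segment $[z^-,z^+]$ on which $Y(\cdot,v)=1$. The point $z$ is interior to this segment. Write $z=z^-+TF'(v)$ with $T>0$. At every point of the segment, $p$ is the only subgradient orthogonal to $F'(v)$.

We claim that $p\cdot Bz^-=0$. If some normal $n$ to $K_v$ at $z^-$ has $P_n'(v)<0$, this follows from Lemma 6(a). That covers the case $z^-\in\partial C_v$, since a normal to the cone at $z^-$ is negative at $z$. Otherwise, subgradients $n_s$ at $z^--sF'(v)$ converge to $p$ as $s\downarrow0$. They satisfy $P_{n_s}'(v)<0$, so $n_s\cdot B(z^--sF'(v))=0$ by Lemma 6(a). The claim follows.

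Since $BF'=F'-avF''$, identity (14) gives the first relation below. The second follows from Lemma 6(b) and $Y_v>0$:
$$Y_v(z,v)=-T\,P_p''(v),\qquad P_p(k)<P_p(v)\quad(0\le k<v). \tag{24}$$
In particular $P_p''(v)<0$, every interior point of the segment is free, and $p\cdot Bz^+>0$. Also $Z(\cdot,v)$ is constant on the open segment.

We now prove that, if $Z$ is differentiable at $(z,v)$, then
$$Z_v(z,v)=-T\,F''(v)\cdot\nabla Z(z,v). \tag{25}$$

Let $\mathcal N$ be the intersection of $\mathcal G$ with a small neighbourhood of $[z^-,z]\times\{v\}$. For $(z',w)\in\mathcal N$, some point $z''=z'+sF'(w)$ with $0\le s\le T$ is close to $z$. By convexity, every subgradient $n$ at $(z',w)$ satisfies
$$P_n'(w)\le0,\qquad n\cdot z''\ge Y(z'',w)-T|P_n'(w)|.$$
Since $Y$ is differentiable at $(z,v)$, we conclude:
$$n\text{ is close to }p\text{ whenever }|P_n'(w)|\le\delta,\text{ provided }\delta\text{ and }\mathcal N\text{ are small}. \tag{26}$$

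*First assertion: there is $C_*$ such that $DZ\le-C_*DY$ a.e. in $\mathcal N$.*

By (21), we need only consider a point $(z',w)$ in a shock interval, with lower end $k$, at which $DZ>0$. By (20), $\hat n\cdot h\le C$ for all $h$ in a fixed ball around $z$. Also $\hat n\cdot z''\ge Z(z',w)>0$. These two facts bound $|\hat n|$. This proves the assertion where $|DY|>\delta$.

If $|DY|\le\delta$, then (22), (24) and (26) force $k$ to be close to $v$, and $P_n''\le-2c<0$ on $[k,w]$. Taylor's formula and (22) give
$$DY=P_n'(w)\le-c(w-k),\qquad DZ=P_{\hat n}'(w)\le C(w-k),$$
as required.

*Second assertion: $Y(z^-,w)\le Y(z,v)$ and $Z(z^-,w)\le Z(z,v)$ for all $w$ near $v$.*

For $w\le v$ this follows from closedness and monotonicity. Let $w>v$. If $z^-\in\partial C_v$, apply the admissibility of $K$ and of $G$ to a normal of $C_v$ at $z^-$.

If $z^-\in\operatorname{int}C_v$, consider the points $z^--sF'(v)$ for small $s>0$. They lie in an open set, contained in a small ball around $z^-$, on which all subgradients satisfy $P_n'(v)<0$. By (26) and $P_p''(v)<0$, these subgradients descend on a common interval $[v,v+\eta]$. On that open set, $Y$ is therefore constant for levels in $[v,v+\eta]$. By (21), so is $Z$. By continuity, the same holds at $z^-$.

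Now put $W=Z+C_*Y$. The two assertions give, for $w$ near $v$,
$$W(z^-+TF'(w),w)\le W(z^-,w)\le W(z,v).$$
For the first inequality, note that $W$ is nonincreasing along the half-open segment, which lies in $\mathcal N$. By (20) and convexity of $Y$, it is upper semicontinuous at $z^-$ along that segment.

At $w=v$ the two outer terms are equal. Differentiating there and using (24) proves (25).

Consequently, at almost every free point, the vector
$$q=\nabla Z-\frac{Z_v}{Y_v}\nabla Y$$
satisfies
$$P_q'(v)=P_q''(v)=0. \tag{27}$$
Both $q$ and $Z_v/Y_v$ are constant along the open segment.

**Step 4: the end of a characteristic.**

We show that for almost every free point there is $k\in[0,v)$ such that
$$P_q(k)=P_q(v),\qquad\text{and either }k=0\text{ or }P_q'(k)=0. \tag{28}$$
The pairs consisting of a level $v$ and a line with direction $F'(v)$ form a manifold of dimension $N+1$. We may discard null sets of such lines.

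Suppose first that $z^+\in\partial C_v$. A normal $\nu$ to $C_v$ there has $P_\nu'(v)>0$. Since $F'(V)\cdot\tilde\nabla V=0$, the coarea formula shows that, outside a null set of lines, $z^+$ is a jump point of $V$ satisfying (11), with $v$ strictly between the traces. Then $P_\nu(v)<P_\nu(V^-)$. Lemma 6(a) gives $p\cdot Bz^+=0$, which is false. So we may assume $z^+\in\operatorname{int}C_v$.

Beyond $z^+$ there is an open set, accumulating at $(z^+,v)$, on which $DY>0$. Choose typical points $(z_j,w_j)\to(z^+,v)$ in it. They lie in shock intervals, with lower ends $k_j$ and gradients $n_j$ satisfying $n_j\cdot Bz_j=0$.

A limit $n$ of the $n_j$ is a subgradient at $z^+$ with $n\cdot Bz^+=0$. Thus $n\ne p$, and so $P_n'(v)>0$. By (22), the $k_j$ stay away from $v$. Hence $z^+$ has a shock interval that contains $v$, with some rational $r<v$ in its interior. Since $p\cdot Bz^+>0$, its upper end is $v$.

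Extend $Y$ and $Z$ from a neighbourhood of $(z,v)$ to a neighbourhood of $(z^+,v)$, keeping them constant along lines of direction $F'(w)$ at level $w$. Call the extensions $\tilde Y,\tilde Z$. They are Lipschitz, and $\tilde Y_v\ge c>0$ by (24). The equation
$$\tilde Y(z',\omega(z'))=Y(z',r)$$
therefore defines a Lipschitz function $\omega$ near $z^+$. Every nearby endpoint associated with the same $r$ lies on its graph. Countably many such graphs cover all endpoints.

The map sending $z'$ to the line through $(z',\omega(z'))$ is Lipschitz between spaces of equal dimension. So we may also discard null sets of $z'$. At almost every endpoint $z'$, Steps 1 and 2 apply, and
$$\tilde Z(z',\omega(z'))=Z(z',r).$$
Differentiate the last two identities on the set of endpoints:
$$\nabla\tilde Y+\tilde Y_v\nabla\omega=n,\qquad \nabla\tilde Z+\tilde Z_v\nabla\omega=\hat n.$$
By (24) and (25), $\tilde Z_v/\tilde Y_v$ equals the constant $Z_v/Y_v$ of the segment. Hence $q=\hat n-(Z_v/Y_v)n$. Now (28) follows from (23) and the equality case of (22).

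**Step 5: $Z/Y$ is constant near each free point.**

Near a free point with $Y=1$, the equation $Y(z,v)=1$ defines the Lipschitz function $v=U(z)$. We have
$$\nabla U=-p/Y_v,\qquad q=\nabla\big[Z(z,U(z))\big].$$
By homogeneity, (24), (27) and (28) hold almost everywhere on this graph.

By (27), $Z(z,U(z))$ is invariant under the flow of the Lipschitz vector field $F''(U)$. Differentiate this invariance with respect to the starting point. Along almost every trajectory, $q$ then agrees a.e. with a Lipschitz function, and
$$\dot q=-P_q'''(U)\,\nabla U,\qquad \dot U=-P_p''(U)/Y_v>0.$$
Where $q\neq0$, the number $k$ in (28) is one of countably many smooth functions of $q$, as in Step 2. Differentiate $P_q(U)=P_q(k)$ along the trajectory. By (27) and (28), the terms containing $\dot U$ and $\dot k$ vanish. We obtain
$$P_q'''(U)\,\big(P_p(U)-P_p(k)\big)=0.$$
By (24), $P_q'''(U)=0$, so $q$ is constant along the trajectory. Since $U$ strictly increases, (27) says that $P_q'$ vanishes on an interval. Thus $q=0$.

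Taking the scalar product with $z$ gives $Z_v/Y_v=Z/Y$. Hence all derivatives of $Z/Y$ vanish near the free point.

**Step 6: conclusion.**

By Step 5 and (21), $\vartheta=Z/Y$ is independent of $v$. It is a locally Lipschitz function on $C_0$. On the open set where it is locally constant, it takes values in a countable set $S$. This open set contains almost every point outside $\mathcal R$, since such a point has a free point above it.

On $\mathcal R$, the solution $u_{\mu G}$ jumps from $V$ to $0$ across $\{\vartheta Y_0=\mu\}$. As in (16), $F(V)\cdot\nabla(\vartheta Y_0)=0$ a.e. there. Hence $F(V)\cdot\nabla\vartheta=0$ a.e. in $C_0$.

Lemma 8 with $I=\mathbb R\setminus S$ shows that $\vartheta\in S$ a.e. So $\nabla\vartheta=0$ a.e., and $\vartheta$ is constant. Since $G_v$ and $K_v$ are the closures of their interiors, $G$ is a dilate of $K$. ∎

## 7. Uniqueness for the conservation law

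**Lemma 10.** *Let $u$ be a source solution, and suppose $u^{R_j}\to u_*$ with $R_j\to0$. Then there is $\lambda>0$ such that $u_*\le U_\lambda$, and*
$$\overline{u_*}(z)\ge v\quad\text{whenever }(z,v)\in\mathcal G\text{ and }Y(z,v)=\lambda.$$

*Proof.* Let $E$ be the family of $u$. Choose $\varepsilon>0$ so that $U_\varepsilon$ has smaller mass than $u$. Let $G$ be the closure of the union of the families
$$(1-s)\,\theta(R)\,E^R+s\varepsilon K,\qquad 0\le s\le1,\quad R>0.$$
It is admissible by Lemma 5. It satisfies (19) by (13), the convexity of $K_v$, and the inequality $\theta(R)\theta(R')\le\theta(RR')$.

The families $G^{R_j}$ satisfy (19) with the same constants. Along a subsequence, their gauges therefore converge locally uniformly on $\mathcal G$. The limit is the gauge of their upper limit $G^*$, which is admissible and satisfies (19). Also $u_G^{R_j}\to u_{G^*}$ in $L^1_{\rm loc}$.

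Since $u_G$ is an entropy subsolution, $\int(u_G-U_\mu)_+dx$ is nonincreasing in time for each $\mu\ge0$. It is also bounded. The corresponding quantity for $G^*$ is thus constant. By Proposition 9, $G^*=\lambda K$ for some $\lambda$. Hence $u_*\le U_\lambda$, and comparing masses gives $\lambda>\varepsilon$.

Let $(z,v)\in\mathcal G$ satisfy $Y(z,v)=\lambda$. Along a subsequence,
$$z=\lim_j\big((1-s_j)\theta(\rho_j)z_j+s_j\varepsilon y_j\big),\qquad z_j\in E_{v_j}^{R_j\rho_j},\quad y_j\in K_{v_j},\quad v_j\to v.$$
Since $z_j\in G_{v_j}^{R_j}$, the limit points of $z_j$ lie in $\lambda K_v$. Those of $y_j$ lie in $K_v$. By convexity of $Y$, any limit $(s,\theta)$ of $(s_j,\theta(\rho_j))$ satisfies
$$\lambda\le(1-s)\theta\lambda+s\varepsilon.$$
This forces $s_j\to0$ and $\rho_j\to1$, so $z_j\to z$.

Now $u^{R_j\rho_j}\to u_*$ in $L^1_{\rm loc}$. If $\overline{u_*}(z)<v$, Lemma 3 would bound $u^{R_j\rho_j}$ by a constant smaller than $v$ on a fixed neighbourhood of $z$, for large $j$. This contradicts $z_j\in E_{v_j}^{R_j\rho_j}$. ∎

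**End of the proofs of Theorems 1 and 2.** Let $u\in\mathcal S_M$. We show that $u$ is the dilate of $U$ with mass $M$.

By the blow-up principle, we may assume that $\|u(t)-U_\mu(t)\|_1$ is constant in time for every $\mu$. The minimum $u\wedge U_\mu$ is an entropy supersolution (see [Si, Lemma 2.2]), and its mass is constant. It is therefore a source solution, or zero.

Take a further limit $u^{R_j}\to u_*$ with $R_j\to0$, and define
$$J=\{\mu>0:\ \overline{u_*}(z)\ge v\text{ for all }(z,v)\in\mathcal G\text{ with }Y(z,v)=\mu\}.$$
Lemma 10 gives $\lambda\in J$ with $u_*\le U_\lambda$. Applied to $u\wedge U_\mu$, it also gives:
$$\text{if }u_*\wedge U_\mu\not\le U_{\mu'}\text{ for every }\mu'<\mu,\text{ then }\mu\in J. \tag{29}$$

By the last assertion of Lemma 8, a free point exists. So there are a ball $O$ and $s_0<1$ with the following property. For $z\in O$, the value $U_s(z)$ is strictly increasing in $s\in[s_0,1]$, and $(z,U_s(z))$ is a point of $\mathcal G$ at which $Y=s$.

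Let $\mu\in J$. Since $\overline{u_*}=u_*$ a.e., we have $u_*\ge U_\mu$ a.e. on $\mu O$. Then (29) gives $(s_0\mu,\mu]\subset J$. Iterating, $(0,\lambda]\subset J$. Hence $u_*\ge U_\lambda$ a.e., and so $u_*=U_\lambda$.

Thus $U_\lambda$ has mass $M$. The constant distance $\|u(t)-U_\lambda(t)\|_1$ is unchanged by the blow-up, so it is zero.

This proves that $\mathcal S_M$ has a single element, with the compact support and convex superlevel sets obtained in Section 4. By Sections 2 and 3, Theorems 1 and 2 follow. ∎
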